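\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\dimh}{dim_{H}}
\DeclareMathOperator{\diml}{dim_{L}}
\DeclareMathOperator{\dimm}{\underline{dim}_{M}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
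\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Slow points of fBm in all smooth images of a set]{On the slow points of fractional
Brownian motion in all smooth images of a compact set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khoshnevisan and Lee \cite{KL} have bounded the slowest rate of growth of fractional Brownian
motion on a nonrandom compact set $K$ in terms of the Hausdorff and lower Minkowski dimensions
of $K$. We allow the set to be deformed after the path has been observed. For every compact $K$
and every $\gamma\in(1,\infty]$, we compute the almost-sure maximum of that rate over all
$C^\gamma$ diffeomorphic images of $K$. For $\gamma=\infty$ the maximum is attained by $K$
itself and depends only on the Hausdorff dimension. For finite $\gamma$ it is governed by
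another covering dimension, which can be smaller, and it is attained by a generic
diffeomorphism. For Ahlfors regular sets the result extends to $C^1$ maps. It does not extend
to bi-Lipschitz maps.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a fractional Brownian motion (fBm) of index $H\in(0,1)$: a continuous centered
Gaussian process that starts at zero and satisfies $\E(|B(t)-B(s)|^2)=|t-s|^{2H}$. For a time
$t$ and a set of times $F$, write
\[
\ell(t)=\limsup_{h\to0^+}\frac{|B(t+h)-B(t)|}{h^H},\qquad \Theta(F)=\inf_{t\in F}\ell(t).
\]
At a fixed time, $\ell(t)=\infty$ a.s. The exceptional times where $0<\ell(t)<\infty$ are the
\emph{slow points} of Kahane \cite{Kahane76,Kahane83}, and
$\mathfrak S(\theta)=\{t>0:\ell(t)\le\theta\}$ is the set of \emph{$\theta$-slow points}. The
Brownian theory is classical \cite{Dvoretzky,Davis,Perkins,BassBurdzy}. For general $H$, the
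existence of slow points is due to Esser and Loosveldt \cite{EL}.

The quantitative theory starts from a boundary-crossing exponent. Khoshnevisan and Lee
\cite[Theorem 1.1]{KL1} proved that there is a continuous, strictly decreasing bijection
$\lambda:(0,\infty)\to(0,\infty)$ such that, for each $\theta>0$,
\begin{equation}\label{BC}
\P\{|B(s)|\le\theta s^H\ \ \forall s\in[h,1]\}=h^{\lambda(\theta)+o(1)}
\qquad\text{as }h\to0^+.
\end{equation}
We put $\lambda^{-1}(0)=\infty$. The main theorem of their subsequent paper \cite{KL} states
that, for each nonrandom compact $K\subset(0,\infty)$,
\begin{equation}\label{KL}
\lambda^{-1}(\dimm K)\le\Theta(K)\le\lambda^{-1}(\dimh K)\qquad\text{a.s.},
\end{equation}
where $\dimm$ and $\dimh$ are the lower Minkowski and Hausdorff dimensions. Li, Tong, and Wang
\cite{LTW} have since carried such bounds over to generalized fBm.

The null set in \eqref{KL} depends on $K$. Some dependence is unavoidable, because the slow
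points form a Lebesgue-null set. But \eqref{KL} does not even tell us whether all translates of
a given Cantor set contain slow points. We ask how large $\Theta$ can be made by someone who
sees the whole path and then moves $K$ by a diffeomorphism of prescribed smoothness. Our aim is
to answer this exactly, for every compact set.

Fix a compact interval $T\subset(0,\infty)$. For $\gamma\in[1,\infty]$, let $\Emb^\gamma$ be the
set of $f\in C^\gamma(T)$ such that $f>0$ and $f'\ne0$ everywhere; for noninteger $\gamma$,
$C^\gamma(T)$ is the usual H\"older space. The set $\Emb^\gamma$ is open in $C^\gamma(T)$, so it
is a Baire space.

Let $\gamma\in(1,\infty]$, $s\ge0$, and $\eta>0$. We call a family $\cC$ of closed dyadic
intervals \emph{$(s,\gamma,\eta)$-sparse} if
\begin{equation}\label{sparse}
\#\{J\in\cC:\ |J|=r,\ J\cap U\ne\varnothing\}\le r^{-\eta}(|U|/r)^s
\end{equation}
for all $r\in(0,1]$ and all intervals $U$ whose length satisfies $r\le|U|\le r^{1/\gamma}$.
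Define
\[
\dim_\gamma K=\inf\left\{s\ge0:\ \begin{array}{l}\text{for every $\eta>0$, $K$ has an
$(s,\gamma,\eta)$-sparse}\\ \text{cover by intervals of length at most $\eta$}\end{array}\right\}.
\]
Covers of this kind, with $\gamma=\infty$, go back to Katz and Tao \cite{KT}. A power-law
relation between two scales also underlies the dimension spectra of Fraser and Yu \cite{FY}.
We can now state our main result.

\begin{theorem}\label{th:main}
Let $K\subset T$ be a nonempty, nonrandom compact set, and let $\gamma\in(1,\infty]$. With
probability one, $\Theta(K)=\lambda^{-1}(\dimh K)$ and
\begin{equation}\label{main}
\max_{f\in\Emb^\gamma}\ \inf_{t\in f(K)}\ \limsup_{h\to0^+}\frac{|B(t+h)-B(t)|}{h^H}
=\lambda^{-1}(\dim_\gamma K).
\end{equation}
The maximum is attained on a residual subset of $\Emb^\gamma$.
\end{theorem}

The next proposition compares the two dimensions in the theorem.

\begin{proposition}\label{pr:dim}
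For every nonempty compact $K$, the function $\gamma\mapsto\dim_\gamma K$ is nondecreasing and
continuous on $(1,\infty]$, and $\dim_\infty K=\dimh K$. For $1<\gamma<\infty$,
\begin{equation}\label{dim:bounds}
\frac{(\gamma\dimh K-1)_+}{\gamma-1}\le\dim_\gamma K\le\dimh K.
\end{equation}
For each such $\gamma$ and each $d\in[0,1]$, the first inequality is an equality for some
compact set of Hausdorff dimension $d$.
\end{proposition}

Thus the upper bound in \eqref{KL} is always an equality, and it holds for all $C^\infty$
images of $K$ off a single null set. With finite smoothness there is a sharp threshold. If
$\dimh K>1/\gamma$, then a.s.\ every $C^\gamma$ image of $K$ contains a slow point. On the other
hand, there is a compact set of dimension $1/\gamma$ whose generic $C^\gamma$ image contains no
slow point at all, although each fixed image a.s.\ contains one. These uniform statements seem
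to be new even for Brownian motion.

Theorem \ref{th:main} also bounds the size of the intersections.

\begin{corollary}\label{cor}
Let $K\subset T$ be a nonrandom Borel set. With probability one,
\[
\dimh\big(f(K)\cap\mathfrak S(\theta)\big)\ge\dimh K-\lambda(\theta)
\]
for all $f\in\Emb^\infty$ and all $\theta>\lambda^{-1}(\dimh K)$, with equality when $f$ is the
identity.
\end{corollary}

Our last result concerns rougher maps. The lower dimension $\diml K$ \cite{Fraser} is the
supremum of those $s\ge0$ for which there is $c>0$ such that $K\cap[x-R,x+R]$ contains at least
$c(R/r)^s$ points that are $r$-separated, whenever $x\in K$ and $0<r<R\le1$. It equals $\dimh K$
if $K$ is Ahlfors regular.

\begin{theorem}\label{th:end}
\begin{enumerate}
\item If $K\subset T$ is nonempty, nonrandom and compact, then a.s.\
$\Theta(f(K))\le\lambda^{-1}(\diml K)$ for all $f\in\Emb^1$. In particular, if $K$ is Ahlfors
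regular, then $\max_{f\in\Emb^1}\Theta(f(K))=\lambda^{-1}(\dimh K)$ a.s.
\item If $K\subset[1,2]$ is the middle-half Cantor set, then a.s.\ the supremum of
$\Theta(f(K))$ over all bi-Lipschitz maps $f:[1,2]\to(0,\infty)$ is infinite.
\item With probability one, every compact set $F\subset(0,\infty)$ with $\diml F>0$ contains a
slow point.
\end{enumerate}
\end{theorem}

We do not determine the supremum over $\Emb^1$ for irregular sets, nor do we decide when the
infimum in \eqref{main} is attained.

The closest earlier results of uniform type concern fractal percolation and related models.
Rams and Simon \cite{RS} treat all projections at once, and Shmerkin and Suomala \cite{SS}
treat intersections with parametrized families of controlled metric entropy. From them we take
the idea of combining concentration of a mass martingale with a union bound over a net. The
family $\Emb^\gamma$ is too large for one such union bound to give \eqref{main}, so we renew the
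net locally along a tree. This is in the spirit of the renormalization of Moreira and Yoccoz
\cite{MY} and of the recursion of Chayes, Chayes, and Durrett \cite{CCD}. The matching lower
bound comes from a multiscale perturbation of $f$. The plan of transferring \eqref{BC} to
localized increments, and the use of the Gaussian correlation inequality for slow points, come
from \cite{KL}. Our localization is different, since we need independence across scales as well
as across locations. The proofs use \eqref{BC} but not \eqref{KL}.

Throughout, $\nabla_hX(t)=X(t+h)-X(t)$, $\|f\|_I=\sup_I|f|$, and $\cD_n$ is the family of closed
dyadic intervals of length $2^{-n}$. A quantity is \emph{negligible in $\Lambda$} if it is
$O(\Lambda^{-n})$ for every $n$ as $\Lambda\to\infty$.

\section{Localization}

We use a standard time-scale representation of fBm. Let $W$ be white noise on
$\R\times(0,\infty)$. We call the two coordinates \emph{location} and \emph{scale}. Let
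$\psi\not\equiv0$ be smooth and supported in $[-1,1]$. For $t\in\R$ define
\begin{align*}
X_{a,b}(t)&=\int_{\R\times(a,b]}\psi\Big(\frac{t-x}{u}\Big)u^{H-1}\,W(\dd x\,\dd u)
&&(0\le a<b<\infty),\\
Y_b(t)&=\int_{\R\times(b,\infty)}\Big[\psi\Big(\frac{t-x}{u}\Big)-\psi\Big(\frac{-x}{u}\Big)\Big]
u^{H-1}\,W(\dd x\,\dd u)&&(b\ge0).
\end{align*}
The variance of $\nabla_hY_0(t)$ is
$\int_0^\infty u^{2H-1}\|\psi(\cdot+h/u)-\psi\|_{L^2}^2\,\dd u$, which is a positive and finite
multiple of $|h|^{2H}$. We normalize $\psi$ so that $B=Y_0$ is a two-sided fBm. It suffices to
prove our results for this version. Indeed, $W$ can be realized on a standard Borel space, and
the image in $C(\R)$ of a Borel event of probability one is analytic, hence measurable and of
full measure.

All these processes have continuous versions. For $0<a<b$, the processes $Y_b$ and $X_{a,b}$
are smooth, the processes $X_{0,b}$, $X_{a,b}$, $Y_b'$ are stationary, and
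\begin{equation}\label{decomp}
\nabla_hB=\nabla_hX_{0,a}+\nabla_hX_{a,b}+\nabla_hY_b,
\end{equation}
with independent summands. The variable $X_{a,b}(t)$ depends only on the noise at locations
within $b$ of $t$. Finally, $c^{-H}X_{ca,cb}(c\,\cdot)$ and $c^{-H}Y_{cb}(c\,\cdot)$ have the
laws of $X_{a,b}$ and $Y_b$.

\begin{lemma}\label{lem:reg}
Fix $k>0$. Uniformly over $b>0$ and intervals $U$ with $|U|\le\Lambda^kb$,
\[
\P\Big\{\sup_{U}\big(b^{-H}|X_{0,b}|+b^{1-H}|Y_b'|\big)>\log\Lambda\Big\}
\quad\text{is negligible in $\Lambda$.}
\]
\end{lemma}

\begin{proof}
By scaling, take $b=1$. The supremum over a unit interval has a Gaussian tail, so the
probability is $O(\Lambda^k\exp\{-c\log^2\Lambda\})$ by stationarity.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $Z=\sum_i\chi_i$ be a finite sum of random variables with values in $[0,\beta]$. Suppose
that the terms of even index are independent, and so are the terms of odd index. Then, for
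$u>0$,
\[
\P\{Z\le\tfrac14\E Z\}\le\e^{-\E Z/(16\beta)},\qquad \P\{Z\ge2\E Z+2u\beta\}\le2\e^{-u}.
\]
\end{lemma}

\begin{proof}
Each of the two partial sums $Z'$ satisfies the Chernoff bounds
$\P\{Z'\le\frac12\E Z'\}\le\e^{-\E Z'/(8\beta)}$ and $\E\e^{Z'/\beta}\le\e^{2\E Z'/\beta}$. Apply
the first to the partial sum with the larger mean, and the second to both.
\end{proof}

We now give a local event that forces one layer of the noise to grow slowly. Given
$\theta,\eps>0$, $A\ge1$, and $b=\Lambda a>a>0$, let $G_{a,b}(y)$ be the event that, for all $t$
with $|t-y|\le2Aa$,
\begin{equation}\label{G}
h^{-H}|\nabla_hX_{a,b}(t)|\le
\begin{cases}
\eps(h/a)^{1-H}&\text{if }0<h\le a,\\
\theta+\eps&\text{if }a<h\le b,\\
\eps&\text{if }b<h\le\Lambda b.
\end{cases}
\end{equation}
For large $\Lambda$, this event depends only on the noise at scales in $(a,b]$ and at locations
within $2\Lambda b$ of $y$.

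\begin{lemma}\label{lem:inner}
If $\sigma>\lambda(\theta)$, then $\P(G_{a,b}(y))\ge\Lambda^{-\sigma}$ for all large $\Lambda$,
uniformly in $a$ and $y$.
\end{lemma}

\begin{proof}
By stationarity we may assume that $t$ ranges over $[-4Aa,0]$. Put $\eps'=\eps/(4A+2)$ and
$X=X_{a,b}$, and consider the events
\begin{align*}
E_1&=\{|B(h)|\le\theta h^H\ \forall h\in[a,b]\},&
E_2&=\{|\nabla_hX_{0,a}(0)|\le\eps'h^H\ \forall h\ge a\},\\
E_3&=\{|Y_b(h)|\le\eps'h^H\ \forall h\in[0,b]\},&
E_4&=\{|X'|\le\eps'a^{H-1}\text{ on }[-4Aa,a]\},\\
E_5&=\{|\nabla_hX(0)|\le\eps'h^H\ \forall h\ge b/2\}.
\end{align*}
By Anderson's inequality \cite{Anderson}, $\P(E_4)$ does not increase if we replace $X'$ by
$Y_a'=X'+Y_b'$, and $\P(E_5)$ does not increase if we replace $X$ by $X_{0,b}$. After these
replacements, the probabilities of $E_2,\dots,E_5$ do not depend on $(a,b)$, by scaling. They
are positive, because a centered Gaussian measure on a separable Banach space charges every
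ball about the origin. Here we use that $h^{-H}Y_1(h)\to0$ as $h\to0^+$, and that
$h^{-H}X_{0,1}(h)\to0$ as $h\to\infty$ by Lemma \ref{lem:reg}. All five events are symmetric and
convex. So the Gaussian correlation inequality \cite{Royen} and \eqref{BC} give
\[\textstyle
\P(E_1\cap\dots\cap E_5)\ge\prod_{i=1}^5\P(E_i)\ge\Lambda^{-\lambda(\theta)+o(1)}.
\]

It remains to check \eqref{G} on this intersection. If $t+h\le a$, then $h\le(4A+1)a$ and $E_4$
gives $|\nabla_hX(t)|\le\eps'(h/a)^{1-H}h^H$, which suffices. If $t+h>a$, then $h\ge t+h>a$ and
$E_4$ gives $|X(t)-X(0)|\le4A\eps'h^H$. If moreover $h\le b$, then
$|X(t+h)-X(0)|\le(\theta+2\eps')h^H$ by \eqref{decomp} and $E_1,E_2,E_3$. If instead $h>b$, then
$t+h\ge b/2$ once $\Lambda\ge8A$, and $E_5$ gives $|X(t+h)-X(0)|\le\eps'h^H$.
\end{proof}

For bounds in the other direction we use the compact sets
\[
S=S_N(\theta)=\{t\in[-N,N]:\ |\nabla_hB(t)|\le\theta h^H\ \ \forall h\in[0,1/N]\},\qquad N\in\N.
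\]
If $\ell(t)<\theta$, then $t\in S_N(\theta)$ for some $N$. Let $S[r]$ be the closed
$r$-neighborhood of $S$.

\begin{lemma}\label{lem:outer}
Fix $N$, $\theta,\eta>0$, and $\sigma\in(0,\lambda(\theta))$.
\begin{enumerate}
\item For all small $r$, $\sup_t\P\{t\in S[r]\}\le r^\sigma$.
\item For every nonrandom finite Borel measure $\nu$ on $\R$, the inequality
\[
\nu(S[r])\le r^{-\eta}\,m,\qquad\text{where}\quad
m=\sup_{\text{\rm intervals }U:\,|U|\ge r}\ (r/|U|)^\sigma\,\nu(U),
\]
fails with a probability that is negligible in $1/r$, uniformly in $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eps,\xi>0$ with $(1-2\xi)\lambda(\theta+2\eps)>\sigma$, and an integer
$L>(1+\sigma)/\eta$. Put $\Lambda=r^{-1/L}$ and $b_j=\Lambda^{-j}$. For $0\le j<L$ let
\[
F_j(t)=\big\{|\nabla_hX_{b_{j+1},b_j}(t)|\le(\theta+\eps)h^H\ \
\forall h\in[\Lambda^\xi b_{j+1},\Lambda^{-\xi}b_j]\big\}.
\]
Let $E$ be the event that $b_j^{-H}|X_{0,b_j}|+b_j^{1-H}|Y_{b_j}'|\le\log\Lambda$ on
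$[-N-2,N+2]$ for $0\le j\le L$. By Lemma \ref{lem:reg}, $\P(E^c)$ is negligible. On $E$, for
$|t|\le N+1$ and $h$ in the range that defines $F_j$,
\[
|\nabla_hB(t)-\nabla_hX_{b_{j+1},b_j}(t)|
\le\big(2\Lambda^{-\xi H}+\Lambda^{-\xi(1-H)}\big)h^H\log\Lambda=o(1)h^H.
\]
Also on $E$, moving $t$ by at most $r=b_L$ changes $\nabla_hB(t)$ by at most
$6r^H\log\Lambda=o(1)h^H$. For small $r$, this has two consequences. First,
\[\textstyle
E\cap\{t\in S[r]\}\subset\bigcap_{j<L}F_j(t)\qquad\text{for all }t.
\]
Second, on $E\cap F_j(0)$ we have $|B(h)|\le(\theta+2\eps)h^H$ throughout that range of $h$. So
\eqref{BC} yields $\P(F_j(t))=\P(F_j(0))\le\frac12\Lambda^{-\sigma}$. The events
$F_0(t),\dots,F_{L-1}(t)$ are independent, and (1) follows.

For (2), let $Z_j=\int_{[-N-1,N+1]}\prod_{i<j}\1_{F_i(t)}\,\nu(\dd t)$. Condition on the noise
at scales above $b_j$, and split the integral $Z_{j+1}$ over consecutive cells of length $3b_j$.
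The event $F_j(t)$ depends only on locations in $[t-b_j,t+2b_j]$. Hence Lemma \ref{lem:conc}
applies with $\beta=3^\sigma\Lambda^{\sigma(L-j)}m$ and $u=\Lambda$. Outside an event of
probability $2L\e^{-\Lambda}$, we get
\[
Z_{j+1}\le\Lambda^{-\sigma}Z_j+2\cdot3^\sigma\Lambda^{1+\sigma(L-j)}m\qquad(0\le j<L).
\]
Since $Z_0\le(2N+2)^\sigma\Lambda^{\sigma L}m$, iteration gives
$Z_L\lesssim\Lambda^{1+\sigma}m=o(r^{-\eta})m$. Finally, $\nu(S[r])\le Z_L$ on $E$.
\end{proof}

\section{Sparse covers and trees}

This section is deterministic. We begin with two remarks on \eqref{sparse}. First, an extra
constant factor on the right does not change $\dim_\gamma K$, since $r^{-\eta}$ absorbs it.
Second, an interval $U$ meets at most three dyadic intervals with length in $(|U|/2,|U|]$. So
\eqref{sparse} holds up to a factor of $3$ as soon as
\begin{equation}\label{sparse2}
\#\{J\in\cC\cap\cD_n:J\subset Q\}\le2^{\eta n}2^{s(n-m)}
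\qquad\forall\,Q\in\cD_m,\ n/\gamma\le m\le n.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:dim}]
Write $d_\gamma=\dim_\gamma K$. Clearly $d_\gamma$ is nondecreasing and at most $1$.

An $(s,\infty,\eta)$-sparse cover has $O(r^{-s-\eta})$ members of length $r$ that meet $K$.
Summing $|J|^{s+2\eta}$ over these members shows that $\dimh K\le d_\infty$. Conversely, let
$s>\dimh K$ and take a finite dyadic cover with $\sum|J|^s\le\eta^s<1$. Among the dyadic covers
that use no interval shorter than the shortest one of this cover, choose one that minimizes
$\sum|J|^s$. Its members have length at most $\eta$, and minimality forces
$\sum_{J\subset Q}|J|^s\le|Q|^s$ for every dyadic $Q$. This gives \eqref{sparse2}, so
$d_\infty=\dimh K$. (This argument is from \cite{KT}.)

Next let $1<\gamma<\gamma'\le\infty$ and $s\le1$, and define $s'\in[s,1]$ by
$(1-1/\gamma)(1-s)=(1-1/\gamma')(1-s')$. Let $\cC$ be $(s,\gamma,\eta)$-sparse and
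$r^{1/\gamma}<|U|\le r^{1/\gamma'}$. Cover $U$ by at most $2|U|r^{-1/\gamma}$ intervals of length
$r^{1/\gamma}$. The count in \eqref{sparse} is then at most
\[
2r^{-\eta}(|U|/r)\,r^{(1-1/\gamma)(1-s)}
=2r^{-\eta}(|U|/r)\big(r/r^{1/\gamma'}\big)^{1-s'}\le2r^{-\eta}(|U|/r)^{s'}.
\]
It follows that $(1-1/\gamma)(1-d_\gamma)\le(1-1/\gamma')(1-d_{\gamma'})$. Together with
monotonicity, this proves continuity. The case $\gamma'=\infty$ proves \eqref{dim:bounds}.

For the last claim, let $a=(\gamma d-1)_+/(\gamma-1)$ and $a'=\min(1,\gamma d)$, so that
$a\le a'$ and $a'/\gamma+a(1-1/\gamma)=d$. Take integers $n_k$ with $n_{k+1}/n_k\to\infty$. Let
$\Phi$ be continuous, with $\Phi(0)=0$, slope $a$ on each $[n_k/\gamma,n_k]$, and slope $a'$
elsewhere. Put $D=\{i\ge1:\lfloor\Phi(i)\rfloor>\lfloor\Phi(i-1)\rfloor\}$ and
$K=\{1+\sum_{i\in D}x_i2^{-i}:x_i\in\{0,1\}\}$. By the standard formula for sets defined by digit
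restrictions \cite[Chapter 1]{BP}, $\dimh K=\liminf\Phi(n)/n=d$. For $n_k/\gamma\le m\le n_k$,
each $Q\in\cD_m$ contains at most $2^{1+a(n_k-m)}$ of the level-$n_k$ cylinders of $K$. Hence
$d_\gamma\le a$.
\end{proof}

We also need a counterpart of Frostman's lemma for $\dim_\gamma$. An \emph{$(s,A)$-tree} for $K$
is a rooted tree whose nodes are compact subintervals of $T$ that meet $K$. Each node $I$ has a
finite nonempty set $\cA(I)$ of children, which are subintervals of $I$ of a common length
$|I|/M_I$, where $M_I\ge2$. We require that:
\begin{enumerate}
\item[(T1)] an interval $U$ with $|U|\ge|I|/M_I$ meets at most $A(|U|/|I|)^s\,\#\cA(I)$ children
of $I$;
\item[(T2)] $M_I^{1/A}\le M_J\le M_I^A$ for all $J\in\cA(I)$.
\end{enumerate}
These properties persist if we increase $A$, or pass to the subtree rooted at a node.

\begin{lemma}\label{lem:tree}
Let $1<\gamma<\infty$ and $0<s<\dim_\gamma K$. For some $A\ge1$ and $\eta>0$, there is an
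$(s,A)$-tree for $K$ such that $|I|^{-\eta}\le M_I\le|I|^{1-\gamma}$ for every node $I$.
\end{lemma}

\begin{proof}
Take $\eta>0$ such that $K$ has no $(s,\gamma,2\eta)$-sparse cover by intervals of length at most
$2\eta$. Say that $I\in\cD_m$, $m\ge1$, is \emph{rich} in a family $\cG$ if there are
$n\in[(1+\eta)m,\gamma m]$ and a nonempty family $\cA\subset\cG\cap\cD_n$ of subintervals of $I$
such that
\begin{equation}\label{rich}
\#\{J\in\cA:J\subset Q\}\le(|Q|/|I|)^s\,\#\cA\qquad\text{for all dyadic $Q\subset I$.}
\end{equation}
Let $\cG_0$ consist of the dyadic intervals of level at least $1$ that meet $K$, and let
$\cG_{k+1}$ consist of the intervals that are rich in $\cG_k$. By induction these families
decrease. Put $\cG_\infty=\bigcap_k\cG_k$. Each $I$ has finitely many candidates for $\cA$, so
every member of $\cG_\infty$ is rich in $\cG_\infty$.

Suppose that $\cG_\infty\ne\varnothing$. For each $I\in\cG_\infty$, choose a family
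$\cA(I)\subset\cG_\infty$ as above. Then $|I|^{-\eta}\le M_I\le|I|^{1-\gamma}$, and (T1) and (T2)
hold with $A=\max(3,\gamma^2/\eta)$. Since $\#\cA(I)\ge M_I^s$, a small node has a child that
avoids the endpoints of $T$ and therefore lies in $T$. Use that child as the root.

Now suppose that $\cG_\infty=\varnothing$; we derive a contradiction. Fix a large $n_0$, and then
$k_0$ such that $\cG_{k_0}$ has no member of level at most $n_0$. Put $k(n)=k_0$ for $n\le n_0$,
and $k(n)=(k_0-i)_+$ for $\gamma^{i-1}n_0<n\le\gamma^in_0$, $i\ge1$. Then
\begin{equation}\label{k}
k(m)\le k(n)+1\qquad\text{whenever }m\ge n/\gamma.
\end{equation}
Let $\cC$ consist of the maximal members of $\bigcup_n(\cG_{k(n)}\cap\cD_n)$. They have level
greater than $n_0$, and they cover $K$ because $k(n)=0$ for large $n$.

We claim that $\cC$ satisfies \eqref{sparse2}. Suppose this fails for some $n$, and let
$\mathsf N(Q)$ be the count on the left of \eqref{sparse2}. Let $I\in\cD_m$ maximize
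$\mathsf N(Q)|Q|^{-s}$ over the dyadic $Q$ with level in $[n/\gamma,n]$. Then
$2^{n-m}\ge\mathsf N(I)>2^{\eta n}$, so $n>(1+\eta)m$. By the choice of $I$, the members of
$\cC\cap\cD_n$ inside $I$ satisfy \eqref{rich}. So $I$ is rich in $\cG_{k(n)}$, and
$I\in\cG_{k(n)+1}\subset\cG_{k(m)}$ by \eqref{k}. This contradicts the maximality of those
members and proves the claim. For large $n_0$, the cover $\cC$ is therefore
$(s,\gamma,2\eta)$-sparse, contrary to the choice of $\eta$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We first bound $\Theta(f(K))$ from above for all $f$, using trees. We then bound it from below
for generic $f$, using sparse covers.

\subsection{Proof of the upper bound}

The next proposition will also be used for $C^1$ maps.

\begin{proposition}\label{pr:hit}
Given $\theta,\eps,\zeta>0$, $A\ge1$, and $s\in(\lambda(\theta),1]$, there is $M_0$ with the
following property. Consider a nonrandom $(s,A)$-tree for $K$ in which every $M_I\ge M_0$. Let
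$\cF$ be the set of $A$-bi-Lipschitz maps $f:T\to\R$ such that, for every node $I$,
\begin{equation}\label{poly}
\|f-P\|_I\le|I|\,M_I^{-1-2\zeta}\qquad\text{for some polynomial $P$ of degree at most $A$.}
\end{equation}
Then, with probability one, $\Theta(f(K))\le\theta+5\eps$ for all $f\in\cF$.
\end{proposition}

\begin{proof}
Fix $\sigma\in(\lambda(\theta),s)$, and then integers $j_0$ and $L$ such that
\begin{equation}\label{param}
(s-\sigma)j_0\ge A+2,\qquad(s-\sigma)L\ge Aj_0+A+1,\qquad\zeta L\ge Aj_0.
\end{equation}
In particular $L>j_0$ and $L>A$. We take $M_0$ large in terms of all these parameters. For a
node $I$, let $x_I$ be its left endpoint and put $\Lambda_I=M_I^{1/L}$. When $I$ is understood,
we write
\[
r=|I|,\qquad M=M_I,\qquad\Lambda=\Lambda_I,\qquad b_j=r\Lambda^{-j}\quad(0\le j\le L).
\]
The children of $I$ have length $b_L$.

\smallskip\noindent\emph{Step 1: Local nets.}
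For $g\in\cF$ let $\cB(I,g)=\{f\in\cF:\|f-g\|_I\le b_{j_0}\}$. Fix a maximal
$rM^{-1-\zeta}$-separated subset $\cN(I,g)$ of $\cB(I,g)$, with respect to $\|\cdot\|_I$. The
polynomials that \eqref{poly} attaches to its members are $\frac12rM^{-1-\zeta}$-separated. They
lie in a ball of radius $(A+2)r$ in a space of dimension at most $A+1$. Hence
\begin{equation}\label{net}
\#\cN(I,g)\le\Lambda^{C},
\end{equation}
where $C$ depends only on $A,\zeta,L$. For $J\in\cA(I)$, (T2) and \eqref{param} give
$|J|\Lambda_J^{-j_0}\ge rM^{-1-\zeta}$. So for every $f\in\cB(I,g)$ there is
$\tilde g\in\cN(I,g)$ such that
\begin{equation}\label{refine}
\|f-\tilde g\|_I\le b_L\qquad\text{and}\qquad f\in\cB(J,\tilde g)\quad\forall J\in\cA(I).
\end{equation}

\smallskip\noindent\emph{Step 2: A recursive event.}
For $\tilde g\in\cN(I,g)$ and $J\in\cA(I)$, define
\[
G_j(J,\tilde g)=\begin{cases}
G_{b_{j+1},b_j}(g(x_J))&\text{if }0\le j<j_0,\\
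G_{b_{j+1},b_j}(\tilde g(x_J))&\text{if }j_0\le j<L.
\end{cases}
\]
The first $j_0$ of these events do not depend on $\tilde g$, so they will not enter the union
bound over the net. Let $R(I,g)$ be the event that $|X_{0,b_j}(t)|\le b_j^H\log\Lambda$ whenever
$1\le j\le L$ and $|t-g(x_I)|\le2\Lambda r$. Let $V_0(I,g)$ be the sure event, and put
\[
V_{k+1}(I,g)=R(I,g)\cap\bigcap_{\tilde g\in\cN(I,g)}\ \bigcup_{J\in\cA(I)}
\Big[V_k(J,\tilde g)\cap\bigcap_{j<L}G_j(J,\tilde g)\Big].
\]
These events decrease in $k$. Since the unions are finite, the events
$V(I,g)=\bigcap_kV_k(I,g)$ satisfy the same recursion.

The points $g(x_J)$ and $\tilde g(x_J)$ are within $(A+1)r$ of $g(x_I)$, and
$\Lambda_J|J|\le\Lambda^Ab_L\le r$. It follows by induction that $V_k(I,g)$ depends only on the
noise at scales at most $r$ and at locations within $3\Lambda r$ of $g(x_I)$.

\smallskip\noindent\emph{Step 3: Its probability.}
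We prove by induction on $k$ that
\begin{equation}\label{PV}
\P(V_k(I,g))\ge\Lambda_I^{-j_0}\qquad\text{for all nodes $I$ and all $g\in\cF$.}
\end{equation}
This is clear for $k=0$. Assume it for $k$, and fix $I$, $g$, and $\tilde g\in\cN(I,g)$. Write
$G_L(J,\tilde g)=V_k(J,\tilde g)$ and
\[
Z_j=\frac1{\#\cA(I)}\sum_{J\in\cA(I)}\ \prod_{i<j}\frac{\1_{G_i(J,\tilde g)}}{\P(G_i(J,\tilde g))}
\qquad(0\le j\le L+1).
\]
The variable $Z_{j_0}$ does not depend on $\tilde g$. It has mean one, and it is at most
$\Lambda^{\sigma j_0}$ by Lemma \ref{lem:inner}. Therefore
\begin{equation}\label{start}
\P\{Z_{j_0}\ge\tfrac12\}\ge\tfrac12\Lambda^{-\sigma j_0}.
\end{equation}

Let $j_0\le j\le L$, and condition on the noise at scales above $b_j$. The conditional mean of
$Z_{j+1}$ is $Z_j$. Partition $\R$ into consecutive cells of length $7A\Lambda^Ab_j$, and group
the terms of $Z_{j+1}$ according to the cell that contains $x_J$. The event $G_j(J,\tilde g)$
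depends only on locations within $3\Lambda^Ab_j$ of $\tilde g(x_J)$, and $\tilde g$ is
$A$-bi-Lipschitz. So the contributions of the even cells are conditionally independent, and so
are those of the odd cells.

By (T1), one cell accounts for a fraction at most $7A^2\Lambda^{A-sj}$ of the children. Each
product in $Z_{j+1}$ is at most $\Lambda^{\sigma j+1}$ if $j<L$. If $j=L$, it is at most
$\Lambda^{\sigma L+Aj_0}$, by the induction hypothesis and (T2). In both cases \eqref{param}
shows that a cell contributes at most $7A^2/\Lambda$. Lemma \ref{lem:conc} now gives
\[
\P\{Z_j\ge4^{-j},\ Z_{j+1}<4^{-j-1}\}\le\e^{-c\Lambda},\qquad c=4^{-L}/(112A^2).
\]
Suppose that $Z_{j_0}\ge\frac12$, that $R(I,g)$ occurs, and that none of these exceptional
events occurs, for any $j$ or $\tilde g$. Then $Z_{L+1}>0$ for every $\tilde g$, so
$V_{k+1}(I,g)$ occurs. By \eqref{net} and \eqref{start},
\[
\P(V_{k+1}(I,g))\ge\tfrac12\Lambda^{-\sigma j_0}-\P(R(I,g)^c)-L\Lambda^C\e^{-c\Lambda}.
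\]
The last two terms are negligible in $\Lambda$, uniformly in $I,g,k$; see Lemma \ref{lem:reg}.
Since $\sigma<1$, this proves \eqref{PV} when $M_0$ is large. In particular $\P(V(I,g))>0$.

\smallskip\noindent\emph{Step 4: Construction of a slow point.}
Let $I_0$ be the root, suppose that $V(I_0,g_0)$ occurs, and let $f\in\cB(I_0,g_0)$. Choose
$g_1\in\cN(I_0,g_0)$ as in \eqref{refine}. Then choose a child $I_1$ for which $V(I_1,g_1)$ and
all $G_j(I_1,g_1)$, $j<L$, occur. Since $f\in\cB(I_1,g_1)$, we can repeat this indefinitely. The
nodes $I_k$ shrink to a point $x\in K$. Put $t=f(x)$.

List the scales $b_j$ of the successive nodes as one sequence $c_0>c_1>\cdots$, so that
$c_{kL+j}=|I_k|\Lambda_{I_k}^{-j}$. Put $\Lambda_i=c_i/c_{i+1}$; by (T2),
$\Lambda_{i+1}\ge\Lambda_i^{1/A}$. At each node, the center of the event $G_j$ that we selected is
within $Ab_L+b_{j+1}\le2Ab_{j+1}$ of $t$. This follows from the definition of $\cB$ when
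$j<j_0$, and from \eqref{refine} when $j\ge j_0$. Thus \eqref{G} holds at $t$ for every layer
$(a,b)=(c_{i+1},c_i)$. The events $R(I_k,g_k)$ give, for every $i$,
\begin{equation}\label{fine}
|\nabla_hX_{0,c_{i+1}}(t)|\le2c_{i+1}^H\log\Lambda_i\qquad(0<h\le\Lambda_ic_i).
\end{equation}

Let $c_{i+1}<h\le c_i$. By the first two lines of \eqref{G},
\[
h^{-H}|\nabla_hX_{c_{i+1},c_0}(t)|\le\theta+\eps+\eps\sum_{l<i}(h/c_{l+1})^{1-H}\le\theta+3\eps.
\]
If $h>\Lambda_{i+1}c_{i+1}$, then \eqref{fine} gives
$h^{-H}|\nabla_hX_{0,c_{i+1}}(t)|\le2A\Lambda_{i+1}^{-H}\log\Lambda_{i+1}\le\eps$. If
$h\le\Lambda_{i+1}c_{i+1}$, we use the third line of \eqref{G} for the layer $(c_{i+2},c_{i+1})$,
together with \eqref{fine} for the index $i+1$. These give
$h^{-H}|\nabla_hX_{0,c_{i+1}}(t)|\le\eps+2\Lambda_{i+1}^{-H}\log\Lambda_{i+1}\le2\eps$. In all
cases,
\begin{equation}\label{slow}
|\nabla_hX_{0,c_0}(t)|\le(\theta+5\eps)h^H\qquad(0<h\le c_0).
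\end{equation}

\smallskip\noindent\emph{Step 5: A zero-one law.}
Consider
\[
\Xi=\lim_{u\to0^+}\ \sup_{f\in\cB(I_0,g_0)}\ \inf_{x\in K\cap I_0}\ \sup_{0<h\le u}
h^{-H}|\nabla_hB(f(x))|.
\]
The infimum is lower semicontinuous in $f$ and in $B$. So the supremum over $f$ can be
restricted to a countable dense set, and $\Xi$ is measurable. Since $Y_b$ is smooth, $\Xi$ does
not change when $B$ is replaced by $X_{0,b}$, for any $b>0$. By Kolmogorov's zero-one law, $\Xi$
is a.s.\ constant. By \eqref{slow}, $\Xi\le\theta+5\eps$ on $V(I_0,g_0)$, which has positive
probability. Hence $\Xi\le\theta+5\eps$ a.s. Countably many sets $\cB(I_0,g_0)$ cover $\cF$,
and the proposition follows.
\end{proof}

We now deduce the upper bound in \eqref{main}. Let $\gamma<\infty$. We may assume that
$\dim_\gamma K>0$. Take $\eps>0$ and $\theta$ with $\lambda(\theta)<\dim_\gamma K$. By
Proposition \ref{pr:dim}, there are $\gamma'\in(1,\gamma)$ and $s$ with
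$\lambda(\theta)<s<\dim_{\gamma'}K$. Take the tree that Lemma \ref{lem:tree} provides for
$(s,\gamma')$, and define $\zeta>0$ by $(\gamma-1)/(\gamma'-1)=1+3\zeta$. For each large integer
$A$, apply Proposition \ref{pr:hit} to every subtree whose root is small enough. This involves
countably many null sets.

Each $f\in\Emb^\gamma$ is $A$-bi-Lipschitz for some such $A\ge\gamma$. On a node $I$, it differs
from a Taylor polynomial by at most
\[
C_f|I|^\gamma\le C_f|I|\,M_I^{-1-3\zeta}.
\]
Since $M_I\ge|I|^{-\eta}$, condition \eqref{poly} holds on all small nodes. Thus a.s.\
$\Theta(f(K))\le\theta+5\eps$ for all $f\in\Emb^\gamma$. Let $\eps\downarrow0$ and
$\theta\downarrow\lambda^{-1}(\dim_\gamma K)$ along sequences.

The case $\gamma=\infty$ follows because $\Emb^\infty\subset\Emb^n$ and $\dim_nK\to\dimh K$ as
$n\to\infty$. Taking $f$ to be the identity gives $\Theta(K)\le\lambda^{-1}(\dimh K)$.

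\subsection{Proof of the lower bound}

Let $F$ be a nonrandom set, and suppose that $\dimh F<\sigma<\lambda(\theta)$. If $\{U_i\}$ is a
cover of $F$ by short intervals, then by Lemma \ref{lem:outer}(1) the probability that some
$U_i$ meets $S_N(\theta)$ is at most $\sum_i|U_i|^\sigma$. This sum can be made arbitrarily
small. Therefore
\begin{equation}\label{miss}
\dimh F<\lambda(\theta)\quad\Longrightarrow\quad F\cap S_N(\theta)=\varnothing\ \text{ a.s.}
\end{equation}
With $F=K$, this completes the proof that $\Theta(K)=\lambda^{-1}(\dimh K)$. The remaining
assertions rest on the following.

\begin{proposition}\label{pr:avoid}
Let $\gamma\in(1,\infty]$, $\lambda(\theta)>\dim_\gamma K$, and $S=S_N(\theta)$. With probability
one, the open set $\{f\in\Emb^\gamma:f(K)\cap S=\varnothing\}$ is dense in $\Emb^\gamma$.
\end{proposition}

\begin{proof}
If $\gamma=\infty$, apply \eqref{miss} to $f(K)$ for $f$ in a countable dense subset of
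$\Emb^\infty$. If $\lambda(\theta)>1$, then $S=\varnothing$ a.s.\ by \eqref{miss}. So assume that
$\gamma<\infty$ and $\lambda(\theta)\le1$.

\smallskip\noindent\emph{Step 1: Parameters.}
By Proposition \ref{pr:dim}, there are a finite $\gamma'>\gamma$ and numbers $s,\sigma$ with
$\dim_{\gamma'}K<s<\sigma<\lambda(\theta)$. Take $q>1$ close to $1$, and then $\kappa>0$ small,
so that $q(1+\kappa)<\min(2,\gamma'/\gamma)$ and
\[
\tau:=\min\{\kappa(\sigma-s),\ (q-1)(\sigma-s)-q\kappa s\}>0.
\]
Take $\eta\in(0,\tau/6)$ with $q(1+\kappa)\gamma\le(1-\eta)\gamma'$, and put
$\rho_j=\exp(-q^j)$. For each $k$, fix an $(s,\gamma',\eta)$-sparse cover $\cC_k$ of $K$ whose
members meet $K$ and have length at most $\rho_k^{1+\kappa}$. For each member $J$, fix a point
$z_J\in J\cap K$.

Stage $j$ of the construction treats the members whose length $r$ lies in
$(\rho_{j+1}^{1+\kappa},\rho_j^{1+\kappa}]$. At this stage we write
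\[
\rho=\rho_j,\qquad w=\rho^{(1-\eta)/\gamma},\qquad Q_i=[iw,(i+1)w)\cap T.
\]
For these $r$, our choices ensure that $\rho^2\le r\le w\le r^{1/\gamma'}$. For $A\in\N$, put
\[
\cF_A=\{f\in C^\gamma(T):\|f\|_{C^\gamma}\le A,\ A^{-1}\le|f'|\le A\},
\qquad\hat r=Ar+2\rho^q.
\]
Note that $\hat r\le\rho$ for large $j$.

\smallskip\noindent\emph{Step 2: Two estimates for $S$.}
We claim that a.s., for every $A$ and all large $j$, the following hold for all dyadic lengths
$r$ of stage $j$:
\begin{align}
\#\{J\in\cC_k:|J|=r,\ z_J\in Q_i,\ f(z_J)\in S[2\rho]\}&\lesssim\rho^{-4\eta}(\rho/r)^s,
\label{count}\\
\operatorname{Leb}\big(S[\hat r]\cap[y,y+\rho]\big)&\lesssim\rho^{1-2\eta}(\hat r/\rho)^\sigma.
\label{leb}
\end{align}
Both are uniform over $k\le j$, $i\in\Z$, $f\in\cF_A$, and $y\in\R$. The implied constants do
not depend on $j$ or $r$.

By Taylor's theorem, for each $i$ there is a nonrandom subset of $\cF_A$ with at most
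$\rho^{-C}$ elements that approximates every $f\in\cF_A$ on $Q_i$ to within
$Cw^\gamma=C\rho^{1-\eta}$. For $g$ in this subset, let $\nu$ be the sum of unit masses at the
points $g(z_J)$, where $J\in\cC_k$, $|J|=r$, and $z_J\in Q_i$. If $|U|\ge r$, then
$g^{-1}(U)\cap Q_i$ lies in an interval of length $\min(A|U|,w)\in[r,r^{1/\gamma'}]$. So
\eqref{sparse} gives
\[
\nu(U)\le Ar^{-\eta}(|U|/r)^s.
\]
Apply Lemma \ref{lem:outer}(2) with the radius $r_1=(C+2)\rho^{1-\eta}$. Since $s<\sigma$, it
yields
\[
\nu(S[r_1])\le Ar_1^{-\eta}r^{-\eta}(r_1/r)^s\lesssim\rho^{-4\eta}(\rho/r)^s.
\]
This implies \eqref{count} for every $f$ that $g$ approximates. For \eqref{leb}, apply the same
lemma with the radius $\hat r$ to Lebesgue measure on each interval $[l\rho,(l+2)\rho]$,
$l\in\Z$, that meets $[-N-1,N+1]$. In this case $m\le2\rho(\hat r/\rho)^\sigma$, since
$\sigma\le1$. The number of applications of the lemma at stage $j$ is polynomial in $1/\rho_j$,
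and each fails with a probability that is negligible in $1/\rho_j$. The claim follows from the
Borel--Cantelli lemma.

From now on we fix a path for which the claim holds.

\smallskip\noindent\emph{Step 3: One perturbation.}
Let $\phi\ge0$ be smooth and supported in $[-1,1]$, with $\sum_i\phi(\cdot-i)=1$. Let $j\ge k$
be large and $f_j\in\cF_A$. On an auxiliary probability space, let the $y_i$ be independent and
uniform on $[0,\rho]$, and put
\[
f_{j+1}(x)=f_j(x)+\sum_iy_i\,\phi(x/w-i).
\]
Whatever the values of the $y_i$,
\begin{equation}\label{size}
\|f_{j+1}-f_j\|_T\le\rho,\qquad\|f_{j+1}-f_j\|_{C^\gamma}\lesssim\rho w^{-\gamma}=\rho^\eta.
\end{equation}
Let $E_i$ be the event that $f_{j+1}(z_J)\in S[\hat r]$ for some $J\in\cC_k$ of stage $j$ with
$z_J\in Q_i$, where $r=|J|$. Only the intervals counted in \eqref{count}, with $f=f_j$, can cause
$E_i$. At any point, one of the bump functions is at least $\frac12$. Hence
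$f_{j+1}(z_J)-f_j(z_J)$ has a density on $[0,\rho]$ that is bounded by $2/\rho$. By \eqref{count}
and \eqref{leb}, the probability of $E_i$ is at most a constant times
\begin{align*}
\rho^{-6\eta}\sum_r(\rho/r)^s(\hat r/\rho)^\sigma
&\lesssim\rho^{-6\eta}\sum_r\Big[(r/\rho)^{\sigma-s}+(\rho/r)^s\rho^{(q-1)\sigma}\Big]\\
&\lesssim\rho^{\tau-6\eta}\log(1/\rho).
\end{align*}
Here $r$ runs over the dyadic lengths in $(\rho^{q(1+\kappa)},\rho^{1+\kappa}]$. For large $j$
the probability is thus less than $1/(3\e)$. The event $E_i$ depends only on $(y_i,y_{i+1})$, so
it is independent of the family $\{E_l:|l-i|\ge2\}$. By the Lov\'asz local lemma
\cite[Corollary 5.1.2]{AS}, there is a choice of the $y_i$ for which no $E_i$ occurs. We make
such a choice.

\smallskip\noindent\emph{Step 4: Iteration.}
Let $f\in\Emb^\gamma$, and take $A$ such that $f$ is an interior point of $\cF_A$. For a large
$k$, put $f_k=f$ and perform Step 3 for $j=k,k+1,\dots$ with the cover $\cC_k$. By \eqref{size},
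the maps $f_j$ stay in $\cF_A$ and converge in $C^\gamma$ to some $f_\infty\in\Emb^\gamma$.
Moreover, $\|f_\infty-f\|_{C^\gamma}$ is arbitrarily small when $k$ is large.

Any $x\in K$ lies in some $J\in\cC_k$, whose length $r$ belongs to a stage $j\ge k$. Then
\[\textstyle
|f_\infty(x)-f_{j+1}(z_J)|\le Ar+\sum_{l>j}\rho_l\le Ar+2\rho_{j+1}=\hat r,
\]
while $f_{j+1}(z_J)\notin S[\hat r]$. Hence $f_\infty(x)\notin S$.
\end{proof}

Intersect the dense open sets of Proposition \ref{pr:avoid} over all $N$ and all rational
$\theta<\lambda^{-1}(\dim_\gamma K)$. Almost surely we obtain a residual subset of
$\Emb^\gamma$, which is nonempty by Baire's theorem. Each of its members satisfies
$\Theta(f(K))\ge\lambda^{-1}(\dim_\gamma K)$. Theorem \ref{th:main} is proved.\qed

\subsection{Proof of Corollary \ref{cor}}

We use the codimension method. A Borel set has compact subsets of nearly full dimension, so for
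the lower bound we may assume that $K$ is compact. Take rationals $\theta,\beta>0$ with
$\lambda(\theta)+\beta<\dimh K$. Let $\Gamma$ be binary fractal percolation in $T$ with retention
probability $2^{-\beta}$, independent of $B$. A first-moment bound shows that $\Gamma$ a.s.\
misses any given set of Hausdorff dimension less than $\beta$. By Hawkes' theorem
\cite{Hawkes}, \cite[Theorem 9.5]{MP}, the essential supremum of $\dimh(K\cap\Gamma)$ is
$\dimh K-\beta$, which exceeds $\lambda(\theta)$.

For compact $K'\subset T$, we have $\Theta(f(K'))<\theta$ exactly when $f(K')$ meets
$S_N(\theta')$ for some $N$ and some rational $\theta'<\theta$. This is a Borel condition on
$(B,K',f)$. So the set of pairs $(B,K')$ for which it holds for all $f\in\Emb^\infty$ is
coanalytic, hence universally measurable. Apply Theorem \ref{th:main} to $K'=K\cap\Gamma$, given
$\Gamma$, and use Fubini's theorem. For almost every path $B$, with positive probability
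$\Gamma$ meets $K\cap f^{-1}(\mathfrak S(\theta))$ for all $f\in\Emb^\infty$. For such a path,
each of these sets has dimension at least $\beta$. Since $f$ is bi-Lipschitz, $\lambda$ is
continuous, and $\mathfrak S(\theta)$ increases with $\theta$, the lower bound follows for all
$\theta$.

For the identity map, let $0<\sigma<\lambda(\theta)$ and $\beta>0$, and let $\{U_i\}$ cover $K$
by short intervals. Lemma \ref{lem:outer}(1) gives
$\E\sum_i|U_i|^\beta\1_{\{U_i\cap S_N(\theta)\ne\varnothing\}}\le\sum_i|U_i|^{\beta+\sigma}$.
Hence $\dimh(K\cap S_N(\theta))\le(\dimh K-\lambda(\theta))_+$ a.s. Use this for all $N$ and all
rational $\theta$, and approximate a general $\theta$ from above.\qed

\section{Proof of Theorem \ref{th:end}}

\subsection{Proof of part (1)}
Let $\lambda(\theta)<s<\diml K$. There is $M_1\ge2$ such that every interval $I$ of length at
most $1$ centered in $K$ contains $\lceil M_1^s\rceil$ disjoint closed intervals of length
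$|I|/M_1$ centered in $K$. Iterate this, starting from an interval in $T$, and keep every $k$th
generation. An interval $U$ with $M_1^{-i-1}<|U|/|I|\le M_1^{-i}$ meets at most two of the
intervals that lie $i$ generations below $I$. So for every $k$ we obtain an $(s,2M_1)$-tree with
$M_I\equiv M_1^k$.

Given $\eps>0$ and an integer $A\ge2M_1$, take $\zeta=1$ and choose $k$ with $M_1^k\ge M_0$.
Apply Proposition \ref{pr:hit} to the subtree rooted at each node. If $f\in\Emb^1$ is
$A$-bi-Lipschitz, then $f'$ is uniformly continuous, so \eqref{poly} holds with an affine $P$ on
all small nodes. Thus a.s.\ $\Theta(f(K))\le\theta+5\eps$ for all $f\in\Emb^1$. Let
$\eps\downarrow0$ and $\theta\downarrow\lambda^{-1}(\diml K)$. For Ahlfors regular $K$, the
identity map attains the bound, by Theorem \ref{th:main}.\qed

\subsection{Proof of part (2)}
For a dyadic interval $J=[x,x+r]\subset[1,2]$, put $\Delta_J=B(x)-2B(x+r/2)+B(x+r)$. Let $e_J$
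be the tent function of height one on $J$. Adding $e_J$ to $B$ changes $\Delta_J$ by $-2$ and
leaves every other $\Delta_{J'}$ unchanged. The squared Cameron--Martin norm of $e_J$ is a
multiple of $\int|\xi|^{2H+1}|\hat e_J(\xi)|^2\,\dd\xi=Cr^{-2H}$, where $C<\infty$ because $H<1$.
By the Cauchy--Schwarz inequality, the conditional variance of $\Delta_J$ given all the other
$\Delta_{J'}$ is at least $cr^{2H}$. Fix $\theta>0$. The indicators of the events
$\{|\Delta_J|>8\theta|J|^H\}$ therefore dominate independent Bernoulli variables with some
parameter $p>0$.

Call $J$ \emph{marked} if this event occurs for its right neighbor $J+|J|$. If $t$ lies in a
marked interval $J$, then $|\nabla_hB(t)|>\theta h^H$ for some $h\in(0,2|J|]$.

Divide $[1,2]$ into $4^k$ equal parts, call the odd-numbered parts its candidates, and repeat
inside each candidate. Declare every interval to be $0$-good. Declare an interval to be
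$(n+1)$-good if at least $2^k$ of its candidates are marked and $n$-good. Given
$\eps\in(0,\frac12)$, choose $k$ so that a binomial variable with parameters $(4^k/2,p/2)$ is at
least $2^k$ with probability at least $1-\eps$. By induction in the independent model, $[1,2]$
is $n$-good with probability at least $1-\eps$ for every $n$.

So, with probability at least $1-\eps$, there is a full $2^k$-ary tree of marked candidates
below $[1,2]$. On its limit set, $\ell\ge\theta$. Siblings in this tree are separated by at least
their own length, and $K$ has the same structure with the same ratio $4^{-k}$. Hence the
increasing bijection from $K$ onto the limit set, extended linearly across the gaps, is
bi-Lipschitz. Since $\eps$ and $\theta$ are arbitrary, part (2) follows.\qed

\subsection{Proof of part (3)}
We use a selection argument of the type introduced by Kahane \cite{Kahane83}. Fix an integer
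$M\ge2$ and $C>0$. A \emph{site} is a pair $(n,y)$ with $n\ge0$ and $y\in r\Z$, where $r=M^{-n}$.
Call it $0$-bad if
\[
r^{-H}|X_{0,r}|+r^{1-H}|X_{r/M,r}'|>C\qquad\text{somewhere on }[y-7r,y+7r].
\]
Call it $(k+1)$-bad if it is $0$-bad, or if there are $k$-bad sites $(n+1,y')$ and $(n+1,y'')$
with $y',y''\in[y-3r,y+3r]$ and $|y'-y''|\ge16r/M$. These events increase with $k$ and depend
only on locations within $8r$ of $y$. Their probabilities $\pi_k$ do not depend on the site, and
$\pi_{k+1}\le\pi_0+(7M\pi_k)^2$. Hence $\sup_k\pi_k\le2\pi_0$ when $\pi_0\le(14M)^{-2}$. Also,
$\pi_0\to0$ as $C\to\infty$. Call a site \emph{safe} if it is not $k$-bad for any $k$. We
conclude that a.s., for every $M$, every site is safe for some $C$.

Fix such a path, and let $\diml F>0$. For some $M$, every interval $[x-r,x+r]$ with $x\in F$ and
$r\le1$ contains two points of $F$ at distance at least $17r/M$. Suppose that $(n,y)$ is safe
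and $\operatorname{dist}(y,F)\le r=M^{-n}$. Rounding two such points to $(r/M)\Z$, we find a safe
site $(n+1,y')$ with $|y'-y|\le3r$ and $\operatorname{dist}(y',F)\le r/M$. Start from a site
$(0,y_0)$ with $\operatorname{dist}(y_0,F)\le1$, and from a $C$ for which it is safe. We obtain
safe sites $(n,y_n)$ and a point $t\in F$ with $|t-y_n|\le6M^{-n}$. For
$M^{-n-1}<h\le M^{-n}$,
\[\textstyle
|\nabla_hX_{0,1}(t)|\le2CM^{-nH}+Ch\sum_{i<n}M^{i(1-H)}\lesssim h^H.
\]
Thus $\ell(t)<\infty$. Finally, \eqref{miss} shows that a.s.\ $\ell\ge\lambda^{-1}(1)>0$
everywhere, so $t$ is a slow point.\qed

\end{document}
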